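# Aging Dynamics in the 3D Ising Spin-Glass Model at Low Temperatures: Cumulative Memory and an Exact Sum Rule in the Temperature-Shift Protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** The temperature-shift protocol $T_1\to T_2$ is analyzed rigorously for heat-bath dynamics of the three-dimensional Gaussian Edwards–Anderson model, in the limit of low temperatures and activated waiting times. On any finite lattice, cumulative memory with $t_{\rm eff}=t_{\rm w}^{T_1/T_2}$ holds for every ratio $T_1/T_2$, and its error is exactly of order $T$. The disorder-averaged ac susceptibility has an explicit limit. Its values in twin cooling and heating experiments obey a sum rule with no adjustable parameter. The effective waiting time depends on the time $\tau$ elapsed since the shift, behaving as $t_{\rm w}\tau^{1-T_2/T_1}$ at large $\tau$, although no temperature chaos is involved. On the infinite lattice we prove that no other exponent of $t_{\rm eff}$ is possible and that the order-$T$ deviation persists.

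KEYWORDS: spin glass, aging, temperature shift, cumulative memory, metastability

## §1. Introduction

An aging spin glass responds to a change of temperature with both rejuvenation and memory [1]. In the droplet theory [2], aging is the growth of domains of size $R_T(t)$. Rejuvenation is then ascribed to temperature chaos, the decorrelation of equilibrium states at different temperatures [2,3].

The simplest test is the $T$-shift protocol. A sample is aged at $T_1$ for a time $t_{\rm w}$ and is observed at $T_2$ a time $\tau$ later. The shift is called negative if $\mu\equiv T_2/T_1<1$ and positive if $\mu>1$. According to the *cumulative memory* scenario, the sample behaves like one aged at $T_2$ for an effective waiting time given by $R_{T_2}(t_{\rm eff})=R_{T_1}(t_{\rm w})$. If $R_T(t)$ is a function of $T\ln t$, this gives

$$t_{\rm eff}=t_0\equiv t_{\rm w}^{T_1/T_2}=e^{\theta/T_2},\qquad \theta\equiv T_1\ln t_{\rm w}. \tag{1.1}$$

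Takayama and Hukushima (TH) [4] simulated the protocol in the 3D Edwards–Anderson (EA) model. Their data supported cumulative memory for $|T_1-T_2|=0.1$. They found a deviation for the shift $0.7\to0.4$ but not for the reverse shift, and tentatively attributed it to chaos. They also noticed that the shifted data join the isothermal curve at $\tau\simeq t_{\rm eff}$.

Jönsson, Yoshino and Nordblad [5] proposed a criterion for cumulative aging that needs no growth law: the maps $t_{\rm w}\mapsto t_{\rm eff}$ of the twin experiments $T_1\to T_2$ and $T_2\to T_1$ should be mutually inverse. Maiorano, Marinari and Ricci-Tersenghi [6] found cumulative aging in simulations even for the pair $(0.7,0.4)$. Evidence for chaos in aging has since come from experiments [7] and much longer simulations [8]; see the review [9]. Equation (1.1) is familiar from barrier phenomenology [10]. Adding Arrhenius clocks over a spectrum of *independent* relaxing units is older still [11].

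The rigorous theory of metastability gives the low-temperature limits of a fixed finite Markov chain on all time scales [12,13]. It implies the qualitative form of (1.1) for one fixed sample. The aging signal, however, comes from a fraction of order $T$ of the samples, namely those with a barrier close to $\theta$. Its disorder average requires estimates uniform in the couplings. To our knowledge, neither the accuracy of (1.1) nor the response after a shift has been derived for the EA model.

The purpose of this work is to derive both. We let the temperatures tend to zero at fixed $\theta$ and fixed, arbitrary ratios, and prove the following.

1. The ac susceptibility after any sequence of shifts on the barrier scale $\theta$ has an explicit limit. For twin experiments, its values normalized by the isothermal one add up to one (Theorem 1).
2. The effective waiting time drifts with $\tau$, in opposite directions for negative and positive shifts. If it is fixed by the relation $\tau=t_{\rm eff}$ noticed by TH, the twin criterion holds exactly (Theorem 2).
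3. Cumulative memory holds for all observables with an error $O(T)$ (Theorem 3).
4. The exponent in (1.1) cannot be changed and the error cannot be reduced, even on the infinite lattice (Theorem 4).

Theorems 1–3 concern a lattice of arbitrary but fixed size.

In §2 we define the model and prove three lemmas. The theorems are stated and proved in §3. Their scope and their relation to the simulations are discussed in §4.

## §2. Method of Analysis

We take $H(S)=-\sum_{\langle xy\rangle}J_{xy}S_xS_y$ on the periodic cubic lattice with $N=L^3$ sites, $L\ge6$. The couplings are independent standard Gaussian variables, and an overline denotes their average. One spin is held at $+1$ to remove the global reversal, leaving $n=2^{N-1}$ configurations. The initial distribution $\nu$ is uniform.

A single-spin flip $S\to S'$ with $\Delta=H(S')-H(S)$ occurs at the heat-bath rate $1/(1+e^{\Delta/T})$. Let $\mathcal L$ be the generator, $P_T(t)=e^{t\mathcal L}$, and $\|M\|=\max_S\sum_{S'}|M(S,S')|$. Detailed balance gives

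$$P_T(t)(S,S')\le e^{-[H(S')-H(S)]/T}. \tag{2.1}$$

Let $q(S,S')=N^{-1}\sum_xS_xS'_x$, and let $C(t';t)$ be the thermal and disorder average of $q(S(t),S(t+t'))$. We study the estimator of the out-of-phase susceptibility used by TH,

$$\chi''(\omega;t)=-\frac{\pi}{2T}\,t'\frac{\partial C(t';t)}{\partial t'}\bigg|_{t'=t_\omega},\qquad t_\omega=\frac{2\pi}{\omega}, \tag{2.2}$$

where $T$ is the temperature of measurement. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $L$.

Our main tool is an expansion in spanning forests. A $k$-*forest* is an acyclic set of single-flip arrows in which $k$ configurations, the roots, have no outgoing arrow and all others have exactly one. Its weight is the product of its rates. Let $w_k$ be the total weight of the $k$-forests. Let $w_k(S,S')$ be the total weight of those whose arrows lead from $S$ to the root $S'$. The matrix-forest theorem [14] states that

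$$\det(z-\mathcal L)=\sum_{k=1}^n w_kz^k,\qquad R(z)\equiv z(z-\mathcal L)^{-1}=\frac{\sum_kw_k(\cdot,\cdot)z^k}{\sum_kw_kz^k}. \tag{2.3}$$

As in [12], the *cost* of a forest is the sum of $\Delta_+=\max(\Delta,0)$ over its arrows. Let $W_k$ be the least cost of a $k$-forest. Let $m_k$ and $m_k(S,S')$ count the forests of this cost that enter $w_k$ and $w_k(S,S')$.

For real $B$, let $K(B)$ be the set of $k$ that minimize $W_k+kB$. The *barrier set* $\mathcal B(J)$ consists of those $B$ for which $K(B)$ has more than one element. It has fewer than $n$ points. They are nonnegative, because $W_{k+1}\le W_k$, and $\mathcal B(rJ)=r\mathcal B(J)$ for $r>0$. We write $d(B)$ for the distance from $B$ to $\mathcal B(J)$.

Energy differences and cost differences are values of linear forms in $J$ with integer coefficients of modulus at most $4n$. Let $g(J)$ be the least modulus of the nonzero forms of this kind. We call $J$ *generic* if $g(J)>0$. Almost every $J$ is generic, and then all energies are distinct.

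**Lemma 1.**

(i) For all $J$, $T$ and $t>0$,
$$\|t\,\partial_tP_T(t)\|\le Ce^{-d(T\ln t)/T}.$$

(ii) For generic $J$ and $\theta\notin\mathcal B(J)$, there is a stochastic matrix $\Pi_\theta$, independent of $T$, such that
$$\|P_T(ue^{\theta/T})-\Pi_\theta\|\le C\big(e^{-g/T}+e^{-d(\theta)/T}\big),\qquad 1\le u\le2.$$

(iii) For generic $J$ and $B\in\mathcal B(J)$, the matrix $P_T(ue^{B/T})$ converges as $T\to0$ to a limit $Q_B(u)$. The convergence is locally uniform in $u>0$, and so is that of the $u$-derivative. Only finitely many functions $Q_B$ occur as $J$ and $B$ vary.

The existence of such limits at fixed $J$ is known [13]. We need the uniformity in $J$, and so give a direct proof.

*Proof.* Each rate equals $e^{-\Delta_+/T}/(1+e^{-|\Delta|/T})$, and there are at most $n^n$ forests. Hence

$$2^{-n}\le e^{W_k/T}w_k\le n^n,\qquad e^{W_k/T}w_k(S,S')=m_k(S,S')+O(e^{-g/T}), \tag{2.4}$$

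where the second relation is for generic $J$. Write $R=\sum_kp_kM_k$, with $p_k(z)=w_kz^k/\det(z-\mathcal L)$ and the stochastic matrices $M_k=w_k(\cdot,\cdot)/w_k$. Then $\sum_kp_k=1$.

By detailed balance, $\det(z-\mathcal L)$ is a product of factors $z+\lambda$ with $\lambda\ge0$. In the sector $|\arg z|\le3\pi/4$ we have $|z+\lambda|\ge(|z|+\lambda)/3$. Therefore

$$|p_k(z)|\le3^np_k(|z|)\le 3^n. \tag{2.5}$$

Let $\mathcal C$ be the boundary of $\{|\zeta|\ge1,\ |\arg\zeta|\le3\pi/4\}$, oriented upwards. Laplace inversion gives

$$P_T(t)=\frac1{2\pi i}\int_{\mathcal C}e^\zeta R(\zeta/t)\frac{d\zeta}{\zeta},\qquad t\,\partial_tP_T(t)=\frac1{2\pi i}\int_{\mathcal C}e^\zeta R(\zeta/t)\,d\zeta. \tag{2.6}$$

Fix $B$ and $k_*\in K(B)$. For $k\neq k_*$, the affine function $B'\mapsto W_k-W_{k_*}+(k-k_*)B'$ has slope of modulus at least one. It is nonnegative for $|B'-B|\le d(B)$, so its value at $B$ is at least $d(B)$. With (2.4) and (2.5), this yields

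$$\|R(\zeta/t)-M_{k_*}\|\le C|\zeta|^ne^{-d(B)/T}$$

for $\zeta\in\mathcal C$ and $t=ue^{B/T}$, $1\le u\le2$.

We have $\int_{\mathcal C}e^\zeta d\zeta=0$ and $\int_{\mathcal C}e^\zeta d\zeta/\zeta=2\pi i$. Substitution in (2.6) thus proves (i). It also proves (ii), with $\Pi_\theta=m_{k_*}(\cdot,\cdot)/m_{k_*}$.

For (iii), equations (2.3)–(2.5) give

$$R\big(\zeta e^{-B/T}/u\big)\to\frac{\sum_{k\in K(B)}m_k(\cdot,\cdot)(\zeta/u)^k}{\sum_{k\in K(B)}m_k(\zeta/u)^k}. \tag{2.7}$$

The convergence is bounded, and it is locally uniform in $\zeta\in\mathcal C$ and $u>0$. We may therefore pass to the limit in (2.6). The coefficients in (2.7) are integers between $0$ and $n^n$, so only finitely many limits occur. ∎

**Lemma 2.** In Lemma 1(iii), $Q_B(u)=\Pi e^{uG}$. Here $\Pi$ is a stochastic projection onto a set $\Omega_B$ of configurations, and $G$ generates a Markov chain on $\Omega_B$ whose jumps strictly lower $H$.

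*Proof.* The limit inherits the relation $Q_B(u)Q_B(u')=Q_B(u+u')$. By (2.6) and (2.7), $\Pi=Q_B(0+)$ exists. Thus $\Pi^2=\Pi$ and $Q_B=\Pi Q_B\Pi$.

By (2.1), these matrices are triangular when configurations are ordered by energy. The diagonal entries of $\Pi$ are therefore $0$ or $1$. Let $\Omega_B$ be the set on which they equal $1$. From any other configuration $\Pi$ strictly lowers the energy, so $\Pi=\Pi^n$ maps into $\Omega_B$. On $\Omega_B$, $Q_B$ is a continuous triangular stochastic semigroup starting from the identity. ∎

For lower bounds we use a *caged pair*, a strongly coupled cluster of the kind considered in [15]. Take neighboring sites $x,y$. Each of their ten other neighbors $z$ has a partner $z'$, one step further out in the same direction. These 22 sites are distinct, and we place them away from the fixed spin.

Let $h_x$ and $h_y$ be the sums of the five couplings joining $x$ and $y$, respectively, to the sites $z$. Given $\Theta>0$, we say that $J$ is *caged with barrier* $B>0$ if the following hold.

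- $J_{zz'}>5+\Theta$ for all ten $z$.
- $J_{xy}=h_x+B/2$.
- All other couplings touching the 22 sites lie in $(0,1)$, and $h_x>h_y$.

Let $\mathcal M$ be the event that all ten $S_z$ equal $+1$ and $S_x=S_y=-1$.

**Lemma 3.** Apply a fixed number of stages, of temperatures $T_i\to0$ and durations $t_i\le e^{\Theta/T_i}$, with $t_1\ge1/T_1$. For caged $J$, at the end of the last stage,

$$\mathrm{Prob}(\mathcal M\,|\,J)=2^{-11}\exp\Big(-\tfrac12\sum_it_ie^{-B/T_i}\Big)+o(1). \tag{2.8}$$

This is uniform in $6\le L\le\infty$ and in $J$, provided that $B$, $h_y$ and $h_x-h_y$ stay away from zero.

*Proof.* Whatever the other spins do, breaking the alignment of $(x,y)$ costs at least $B$. Breaking that of a pair $(z,z')$ costs at least $2\Theta$. Hence, with probability $1-o(1)$, up to time $1/T_1$ every pair has been updated and every updated spin has copied its partner. The resulting signs of the eleven pairs depend only on their own initial spins and update times. They are therefore independent and uniform.

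The probability that a pair $(z,z')$ breaks later is at most $20\sum_it_ie^{-2\Theta/T_i}\to0$. It thus suffices to study the four-state chain $(S_x,S_y)$ with all $S_z=+1$. It starts from $(-,-)$ or $(+,+)$ with equal probabilities.

From $(-,-)$, the spin $x$ flips at rate $e^{-B/T}(1+o(1))$. The rate for $y$ is smaller by a factor of order $e^{-2(h_x-h_y)/T}$. From $(+,-)$, each spin flips at rate $1-o(1)$, so the attempt ends in $(+,+)$ with probability $\frac12+o(1)$ after a time of order one.

By (2.1), the two unaligned states have negligible probability at any given time. So does $(-,-)$ once $(+,+)$ has been reached. The probability of remaining in $(-,-)$ through stage $i$ is therefore $\exp(-\frac12t_ie^{-B/T_i})+o(1)$. Multiplying over the stages gives (2.8). ∎

## §3. Results

### 3.1 Isothermal aging

We first construct the function that determines the reference curve. For a limit chain of Lemma 2, put

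$$\phi(u,v)=-\frac\pi2\sum_{S,S'}(\nu\Pi e^{uG})(S)\,(Ge^{vG})(S,S')\,q(S,S').$$

Since $q\le1$ and $q(S,S)=1$, we have $\phi(u,0)\ge0$. Absorbing configurations $S$ do not contribute. The others have total probability at most $Ce^{-cu}$, because the chain is triangular and only finitely many chains occur. Hence

$$|\phi(u,v)|+|\partial_v\phi(u,v)|\le Ce^{-cu}. \tag{3.1}$$

Write $J=r\eta$, where $\eta$ is uniform on the unit sphere and the independent radius $r$ has the chi density $\rho(r)$. Let $\phi_{\eta,b}$ correspond to the couplings $\eta$ and the barrier $b$. For $\theta>0$ define

$$\Phi(u,v)=\int d\eta\sum_{b\in\mathcal B(\eta),\,b>0}\frac{\rho(\theta/b)}{b}\,\phi_{\eta,b}(u,v). \tag{3.2}$$

The total weight in (3.2) is at most $n\sup_r r\rho(r)/\theta$. Thus $\Phi$ also obeys (3.1), with $C$ depending on $\theta$. We set

$$A=\int_0^\infty\Phi(u,0)\,du,\qquad f(u)=\Phi(u,0)/A. \tag{3.3}$$

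To see that $A>0$, take a generic $J$ that is caged with barrier $\theta$, choosing $\Theta>\theta$. By Lemma 3, the probability of $\mathcal M$ at time $ue^{\theta/T}$ tends to $2^{-11}e^{-u/2}$. This depends on $u$, so $\theta\in\mathcal B(J)$ by Lemma 1(ii). The limit chain then jumps with positive probability, and $\phi(\cdot,0)\not\equiv0$. The caged couplings with barrier $\theta$ form an open subset of a hyperplane that misses the origin. Their directions $\eta$ therefore have positive measure.

Thus $f$ is a bounded probability density with an exponential tail. Both $A$ and $f$ depend only on $L$ and $\theta$.

The one-stage case of Theorem 1 below gives the reference curve. For $t=se^{\theta/T}$ and $w=t_\omega/t$,

$$\lim_{T\to0}\chi''=w\int_0^\infty\Phi(u,wu)\,du=Aw+O(w^2). \tag{3.4}$$

The limit does not depend on $s$, which is the $\omega t$-scaling. For $\omega t\gg1$ the reference curve is $At_\omega/t$.

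### 3.2 $T$-shift protocol

Fix $\theta>0$ and positive numbers $\kappa_i,s_i$ for $1\le i\le m$. Stage $i$ has temperature $T_i=\kappa_iT$ and duration $t_i=s_ie^{\theta/T_i}$. Define

$$u_i(\xi)=s_ie^{-\xi/\kappa_i},\qquad U(\xi)=\sum_iu_i(\xi).$$

Then $u_i$ is the Arrhenius clock $t_ie^{-B/T_i}$ of the barrier $B=\theta+T\xi$.

**Theorem 1.** Apply the stages in any order in which stage $j$ comes last. Let $\chi''_j$ be measured at $T_j$ at the end of that stage, with $t_\omega=wt_j$. Then

$$\lim_{T\to0}\chi''_j=\frac w{\kappa_j}\int_{-\infty}^\infty u_j\,\Phi(U,wu_j)\,d\xi=AwX_j+O(w^2), \tag{3.5}$$

where

$$X_j=\int_{-\infty}^\infty\frac{u_j}{\kappa_j}f(U)\,d\xi.$$

The normalized responses satisfy the sum rule

$$\sum_{j=1}^mX_j=1. \tag{3.6}$$

For two stages and $\omega t\gg1$, the sum rule relates three measurements made at the same value of $t_\omega/t$, where $t$ is the time spent at the temperature of measurement:

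$$\chi''(T_1\text{ for }t_1,\text{ then }T_2\text{ for }t_2)+\chi''(T_2\text{ for }t_2,\text{ then }T_1\text{ for }t_1)=\chi''_{\rm isothermal}. \tag{3.7}$$

The isothermal run has an age of order $e^{\theta/T}$. No growth law, attempt time or barrier distribution enters.

*Proof.* In this proof, constants may also depend on the fixed parameters. Let $\nu_J$ be the distribution at the end of the last stage. Then $\chi''_j=\overline{F(J)}/T_j$, where

$$F(J)=-\frac\pi2\sum_{S,S'}\nu_J(S)\,\big[t\,\partial_tP_{T_j}(t)\big]_{t=t_\omega}(S,S')\,q(S,S').$$

Since $T_j\ln t_\omega=\theta+T_j\ln(ws_j)$, Lemma 1(i) gives

$$|F(r\eta)|\le C\max_{b\in\mathcal B(\eta)}e^{-|\theta-rb|/T_j}. \tag{3.8}$$

We first bound the radial integral uniformly in $\eta$. In $T_j^{-1}\int\rho(r)e^{-|\theta-rb|/T_j}dr$, the region $rb<\theta/2$ contributes at most $e^{-\theta/2T_j}/T_j$. On the remaining region, substitute $B=rb$ and use $\rho(B/b)/b\le2\sup_r r\rho(r)/\theta$. Hence $T_j^{-1}\int\rho(r)|F(r\eta)|dr$ is bounded uniformly in $\eta$ and $T$. By dominated convergence, it suffices to compute the limit for each fixed generic $\eta$.

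Partition the $r$-axis according to which $b$ attains the maximum in (3.8). The part belonging to $b=0$, if present, contributes nothing in the limit. On the part belonging to $b>0$, put $rb=\theta+T\xi$, so that $dr/T_j=d\xi/(b\kappa_j)$.

The couplings $r\eta$ at temperature $T_i$ give the same dynamics as the couplings $\eta$ at temperature $T_i/r$. Moreover, $t_i=u_i(\xi)e^{b/(T_i/r)}$. By Lemma 1(iii), the transition matrix of stage $i$ tends to $Q_b(u_i)$. The semigroup property gives $\nu_J\to\nu Q_b(U)$ for every order of the stages.

The convergence of derivatives in Lemma 1(iii) now gives

$$F\to wu_j\,\phi_{\eta,b}(U,wu_j).$$

By (3.8), $|F|\le Ce^{-|\xi|/\kappa_j}$, so we may integrate this limit over $\xi$. Summing over $b$ and integrating over $\eta$ proves the first equality in (3.5).

By (3.1), replacing $\Phi(U,wu_j)$ with $\Phi(U,0)$ makes an error of at most $Cw^2\int u_j^2e^{-cU}d\xi$. This integral is finite, which proves the second equality.

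Finally, $\sum_ju_j/\kappa_j=-dU/d\xi$, and $U$ decreases from $\infty$ to $0$. Hence $\sum_jX_j=\int_0^\infty f(U)\,dU=1$. ∎

### 3.3 Effective waiting time

Consider a single shift with $t_{\rm w}=e^{\theta/T_1}$ and $\tau=st_0$. Taking $T=T_2$, we have $u_1=e^{-\mu\xi}$ and $u_2=se^{-\xi}$. With $U$ as the integration variable, the normalized response becomes

$$X(s)=\Big\langle\frac{u_2}{u_2+\mu u_1}\Big\rangle,\qquad u_1+u_2=U,\quad u_1=(u_2/s)^\mu. \tag{3.9}$$

Here $\langle\cdot\rangle$ is the average over $U$ with density $f$. Since $X<1$, the response lies below that of a sample quenched directly to $T_2$ at the moment of the shift.

Following TH, we slide the reference curve along the time axis until it meets the data. Equating $At_\omega X/\tau$ with $At_\omega/(\tau+t_{\rm eff})$ defines

$$t_{\rm eff}(\tau)=\tau\,\frac{1-X(s)}{X(s)}. \tag{3.10}$$

**Theorem 2.** For every $\mu>0$ the following hold.

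(a) The equation $t_{\rm eff}(\tau)=\tau$ has exactly one solution, $\tau^*=s^*t_{\rm w}^{T_1/T_2}$, where $s^*$ depends only on $\mu$, $\theta$ and $L$.

(b) If a sample is aged at $T_2$ for the time $\tau^*$ and then shifted to $T_1$, the solution of the corresponding equation is $t_{\rm w}$. Thus the twin criterion of [5] holds exactly.

(c) As $s=\tau/t_0\to\infty$,

$$t_{\rm eff}(\tau)\sim c_\mu\,t_{\rm w}\,\tau^{1-T_2/T_1},\qquad c_\mu=\mu\langle U^{\mu-1}\rangle\in(0,\infty). \tag{3.11}$$

*Proof.* At fixed $U$, the clock $u_2$ increases strictly and continuously from $0$ to $U$ as $s$ increases. Thus $X$ increases strictly and continuously from $0$ to $1$. The equation in (a) is $X=1/2$, which proves (a).

The same monotonicity holds for the reverse shift. By (3.6), its normalized response at time $t_{\rm w}$ after the shift is $1-X(s^*)=1/2$. This proves (b).

For (c), equation (3.9) gives

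$$s^\mu(1-X)=\Big\langle\frac{\mu u_2^\mu}{u_2+\mu u_1}\Big\rangle.$$

The quantity being averaged tends to $\mu U^{\mu-1}$ and is bounded by $\max(1,\mu)U^{\mu-1}$. This bound is integrable, because $f$ is bounded and has an exponential tail. Thus $1-X\sim c_\mu s^{-\mu}$. Substituting in (3.10) and using $t_0^\mu=t_{\rm w}$ gives (3.11). ∎

Consequently, for $\mu\neq1$, no fixed displacement of the time axis superposes the shifted and isothermal curves. After a negative shift $t_{\rm eff}(\tau)$ grows without bound, and the data eventually lie below every displaced reference curve. After a positive shift $t_{\rm eff}(\tau)/t_0$ tends to zero, and the data eventually lie above every reference curve with a positive displacement. For the ratios $0.4/0.7$ and $0.7/0.4$, the exponents in (3.11) are $3/7$ and $-3/4$.

Reciprocity depends on the matching rule. For illustration, take $f(u)=\alpha e^{-\alpha u}$ and match the curves at $\tau\to0$. Then (3.9) gives

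$$\alpha t_{\rm eff}=\frac{(\alpha t_{\rm w})^{1/\mu}}{\Gamma(1+1/\mu)}.$$

A round trip through the twin experiments multiplies $t_{\rm w}$ by $[\Gamma(1+\mu)\Gamma(1+1/\mu)^\mu]^{-1}$. By strict log-convexity of $\Gamma$, this factor is less than one for $\mu\ne1$. Such a loss of age would ordinarily be read as a sign of chaos.

### 3.4 Cumulative memory and 'chaos' effects

We now compare entire probability distributions.

**Theorem 3.** For any finite sequence of stages $(T_i,t_i)$ with $\theta\equiv\max_iT_i\ln t_i>0$,

$$\overline{\big\|P_{T_1}(t_1)\cdots P_{T_m}(t_m)-\Pi_\theta\big\|}\le C\,(1+\theta^{-1})\sum_iT_i. \tag{3.12}$$

In particular, with $\theta$ and $t_0$ as in (1.1),

$$\overline{\big\|P_{T_1}(t_{\rm w})-P_{T_2}(t_0)\big\|}\le C\,(1+\theta^{-1})(T_1+T_2). \tag{3.13}$$

By the Markov property, (3.13) also bounds the mean total variation distance between the whole trajectory after the shift and the isothermal trajectory after time $t_0$.

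*Proof.* Almost surely $J$ is generic and $\theta\notin\mathcal B(J)$. Let $\varepsilon_i$ be the bound of Lemma 1(ii) at temperature $T_i$. Put $P_i=P_{T_i}(t_i)$ and $E_i=P_{T_i}(e^{\theta/T_i})$.

Since $t_i\le e^{\theta/T_i}$, both $E_i$ and $P_iE_i=E_iP_i$ lie within $\varepsilon_i$ of $\Pi_\theta$. Stochastic matrices have norm one, so

$$\|P_i\Pi_\theta-\Pi_\theta\|\le2\varepsilon_i,\qquad\|\Pi_\theta P_i-\Pi_\theta\|\le2\varepsilon_i.$$

For a stage $j$ that attains the maximum defining $\theta$, we have $P_j=E_j$. Replace it by $\Pi_\theta$, and absorb the other factors one at a time. The total error is at most $2\sum_i\varepsilon_i$.

It remains to average $\varepsilon_i$. Each barrier is zero or equals $\ell(J)/k$, where $1\le k<n$ and $\ell$ is one of the finitely many nonzero forms defining $g$. Every such $\ell(J)$ is Gaussian with variance at least one. Therefore

$$\overline{e^{-g/T}}\le CT,\qquad\overline{e^{-d(\theta)/T}}\le CT+e^{-\theta/T}\le CT+T/\theta.$$

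This proves (3.12). Applying it to two single stages with the same $\theta$ gives (3.13). ∎

The converse holds uniformly in the size of the lattice. Compare a sample observed at time $\tau$ after the shift with a sample aged isothermally at $T_2$ for a time $t'$. Put

$$D=\overline{\big|\mathrm{Prob}_{\rm shift}(\mathcal M|J)-\mathrm{Prob}_{\rm iso}(\mathcal M|J)\big|}.$$

The event $\mathcal M$ involves twelve spins, so $D$ is also defined on the infinite lattice.

**Theorem 4.** Let $6\le L\le\infty$. Fix $\mu$ and $\theta>0$, put $t_{\rm w}=e^{\theta/T_1}$, and let $T_2\to0$. Suppose that $T_2\ln(t_0+\tau)\to\bar\theta$ and $T_2\ln t'\to\theta'$, with both limits finite and positive.

(a) If $\theta'\ne\bar\theta$, then $\liminf D\ge c'$.

(b) If $\mu\ne1$ and $\tau=st_0$ with fixed $s\ge0$, then $\liminf D/T_2\ge c'$ for every such choice of $t'$.

The constant $c'>0$ depends on the fixed parameters but not on $L$.

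*Proof.* Choose $\Theta>\max(\bar\theta,\theta')$. Restrict the average to caged couplings for which $h_y$ and $h_x-h_y$ exceed a small fixed constant. On this event $B$ has a density that is bounded below on compact subsets of $(0,\infty)$, independently of $L$. In (2.8), the clocks of the two samples are

$$t_{\rm w}e^{-B/T_1}+\tau e^{-B/T_2}\qquad\text{and}\qquad t'e^{-B/T_2}.$$

For (a), take $B$ in a closed interval strictly between $\bar\theta$ and $\theta'$. One clock tends to zero and the other to infinity. The two probabilities then differ by $2^{-11}+o(1)$.

For (b), put $B=\theta+T_2\xi$ with $|\xi|\le1$, and $\gamma=t'/t_0$. Lemma 3 gives

$$\frac D{T_2}\ge c''\int_{-1}^1\Big|\exp\big[-\tfrac12(e^{-\mu\xi}+se^{-\xi})\big]-\exp\big[-\tfrac12\gamma e^{-\xi}\big]\Big|\,d\xi-o(1),$$

with $c''>0$ independent of $L$. The integral is continuous on the compact range $0\le\gamma\le\infty$. It never vanishes, because $e^{-\mu\xi}$ is not proportional to $e^{-\xi}$. Its minimum is therefore positive. ∎

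Taking $s=0$ and $t'=t_0$ in (b) shows that the order $T$ in (3.13) is sharp. Part (a) shows that, even on the infinite lattice, local statistics cannot merge with the isothermal ones for an effective waiting time $t_{\rm w}^a$ with $0<a<T_1/T_2$. To see this, take $\tau=t_{\rm w}^a$ and $t'=2t_{\rm w}^a$.

None of these deviations is a chaos effect. At fixed $L$, the two Gibbs measures concentrate on the same ground state, and the limit chain $\Pi e^{uG}$ does not depend on temperature. In Theorem 4 the deviation is carried by two spins. Its origin is that aging at $T_1$ leaves a boundary of width $T_1$ between relaxed and unrelaxed barriers, whereas aging at $T_2$ leaves one of width $T_2$.

## §4. Discussions

TH found cumulative memory numerically for small shifts and a deviation for one large shift. In the low-temperature limit, both aspects now have an exact description. Equation (1.1) holds for shifts of any ratio, in either direction, with an error of order $T$. That error is nevertheless visible at leading order in $\chi''$, because (2.2) contains a factor $1/T$. It appears as the drift (3.11) and the prefactor $s^*$.

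Thus neither a deviation of $t_{\rm eff}$ from (1.1) by a constant factor nor a cooling–heating asymmetry of the relaxation curves is, by itself, evidence of chaos. The sum rule (3.7) provides a sharper test, since it survives both effects. It also distinguishes the relation $\tau\simeq t_{\rm eff}$ noticed by TH. At that point each of the twin experiments carries half of the isothermal response, which makes the two effective waiting times reciprocal.

The scope of the results is limited in three ways.

First, Theorems 1–3 take $T\to0$ at fixed $L$, and their constants grow very rapidly with $L$. The sum rule, the reciprocity and the exponent in (3.11) are the same for all $L$, but we have not justified taking $L\to\infty$ first. That would require control of avalanches triggered far away. For the infinite lattice we have proved only the lower bounds of Theorem 4.

Second, Theorem 1 concerns the estimator (2.2), with $T\to0$ taken at fixed $\omega t$ and then $\omega t\to\infty$. It does not describe the limit at fixed frequency, nor the quasi-equilibrium background that is important in simulations.

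Third, the theorems give no quantitative information at $T=0.4$–$0.7$. They do not decide the origin of the particular deviation reported by TH, and they do not conflict with the chaos observed at larger length scales [7,8].

To conclude, cumulative memory is an exact law of the finite 3D Gaussian EA model in the activated low-temperature limit, for every temperature ratio. Its leading correction involves no chaos, and the resulting cooling and heating responses are tied together by the sum rule (3.7).
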